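\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}{Problem}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[The support locus of the canonical sheaf]{The cohomological support locus of the canonical sheaf, one-forms and the Iitaka fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety whose general Albanese fiber has $p_g>0$, and let $I: X\dashrightarrow S$ be its Iitaka fibration. We determine the translates through the origin of the components of $V^0(\omega_X)$ by a condition which is local on $\Alb(X)$. We then prove the optimal bound
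$\dim V^0(\omega_X)\geq \min\{q(S),\,q(X)-\dim Z-1\}$,
where $Z$ lies in the image of those critical points of the Albanese map which are relative base points of $\omega_X$. If $Z$ contains no divisor of the Albanese image, the translates generate $I^*\Pic^0(S)$, with no Torelli or minimal model assumption on the fibers. We also answer both parts of a question of L.~Zhang on isotriviality in the negative.
\end{abstract}

\maketitle

\section{Introduction}

\textbf{Conventions:}
The ground field is $\mathbb{C}$. Unless stated otherwise, $X$ is a smooth projective variety of dimension $n$ with $q(X)>0$, $a: X\rightarrow A=\Alb(X)$ is its Albanese map and $Y=a(X)$. We write $f: X\rightarrow Y'$ for the fibration in the Stein factorization of $a$, and $F$ for a general fiber of $f$. If $\kappa(X)\geq 0$, then $I: X\dashrightarrow S$ is the Iitaka fibration, with $S$ smooth. For an abelian variety $B$ we put $W_B=H^0(B,\Omega^1_B)$. The empty set has dimension $-1$.

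For $m\geq 1$ consider the cohomological support locus
$$V^0(\omega_X^m)=\{\alpha\in\Pic^0(X)\mid h^0(X,\omega_X^m\otimes\alpha)\neq 0\}.$$
It is non-empty exactly when $|mK_F|\neq\emptyset$, and then $\kappa(X)\geq 0$. Let $\hat{T}_m\subset\Pic^0(X)$ be the subgroup generated by the translates through the origin of its components. L.~Zhang \cite{Zh} proved that $\hat{T}_m=I^*\Pic^0(S)$ if $F$ has a good minimal model and $f$ satisfies an assumption of Torelli type, called AS(2). We state it for $m=1$. Call a smooth projective curve $C\subset Y'$ \emph{admissible} if $X_C=X\times_{Y'}C$ is smooth and $f_C: X_C\rightarrow C$ is flat. The assumption along such a curve is:

\begin{enumerate}
\item[AS(2):] Either $\deg f_{C*}\omega_{X_C/C}>0$, or there is an \'etale cover $\tilde{C}\rightarrow C$ such that $X_C\times_C\tilde{C}$ is birational over $\tilde{C}$ to a product.
\end{enumerate}

The known results are as follows.

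\begin{Theorem}\label{known}
Suppose that $|mK_F|\neq\emptyset$. Then $\hat{T}_m=I^*\Pic^0(S)$ in each of the following cases.

(1) $m\geq 2$. Here every component of $V^0(\omega_X^m)$ is a translate of $I^*\Pic^0(S)$ (\cite{HPS} Theorem 11.2, see also \cite{LPS} Theorem D).

(2) $m=1$, and either $\dim F=0$ (\cite{CH}), or $\dim F=1$ and $X$ is of general type (\cite{JS}).

(3) $m=1$, $F$ has a good minimal model, and AS(2) holds along every admissible curve (\cite{Zh} Theorem 1.2).

(4) $m=1$, $X$ is of general type, the canonical model of $F$ is smooth and satisfies the infinitesimal Torelli condition for forms of top degree, and $\mathrm{Bir}(F)$ acts faithfully on $H^0(F,\omega_F)$ (\cite{J} Theorem 1.3).
\end{Theorem}

So the case which remains is $m=1$, and we write $\hat{T}=\hat{T}_1$. Instead of imposing a Torelli property on the general fiber, we look at the critical points of $a$.

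By a \emph{model} of $X$ we mean a normal projective variety $X'$ with rational singularities which is birational to $X$. The Albanese map is a morphism on $X'$ (\cite{Ka} Lemma 8.1), again denoted by $a$. For $x\in X'$, let $\Theta_x\subset T_0A$ be the space of the values at $x$ of $da(\xi)$, where $\xi$ runs through the germs of vector fields at $x$. At a smooth point this is the image of $da_x$. We say that $\theta\in W_A$ \emph{vanishes} at $x$ if $\theta(\Theta_x)=0$, and that $x$ is \emph{critical} if $\dim\Theta_x<\dim Y$. We say that $x$ is \emph{free} if $\omega_{X'}$ is invertible at $x$ and $a^*a_*\omega_{X'}\rightarrow\omega_{X'}$ is surjective at $x$.

\begin{Definition}
A point $y\in Y$ is \emph{hidden} if some $\theta\in W_A$ vanishes at a critical point over $y$, but at no free point over $y$. The \emph{hidden locus} $Z\subset Y$ of $X'$ is the closure of the set of hidden points.
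\end{Definition}

Thus $Z$ lies in the image of the critical points which are not free. In particular $Z\neq Y$ for every smooth model. The main result is the following.

\begin{Theorem}\label{main}
Suppose that $p_g(F)>0$. Let $Z\neq Y$ be the hidden locus of a model of $X$, for instance of $X$ itself.

(1) We have
$$\dim V^0(\omega_X)\geq\min\{q(S),\ q(X)-\dim Z-1\}.$$
More generally, if $K\subset A$ is an abelian subvariety and $r_K:\Pic^0(X)\rightarrow\Pic^0(K)$ is the restriction map, then
$$\dim r_K(V^0(\omega_X))\geq\min\{\dim r_K(I^*\Pic^0(S)),\ \dim(Y+K)-\dim Z-1\}.$$

(2) If $\dim Z\leq\dim Y-2$, then $\hat{T}=I^*\Pic^0(S)$.

(3) In general, $\hat{T}=I^*\Pic^0(S)$ as soon as AS(2) holds along those admissible curves whose image in $Y$ meets a component of $Z$ of codimension one.
\end{Theorem}

Its proof uses an exact description of the translates through the origin, which requires no further hypothesis. We identify $T_0\Pic^0(X)=H^1(X,\cO_X)$ with the conjugate of $W_A$.

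\begin{Theorem}\label{exact}
Suppose that $p_g(F)>0$, and let $\theta\in W_A$. Then $\bar{\theta}$ is tangent to the translate through the origin of some component of $V^0(\omega_X)$ if and only if the homomorphism of sheaves
$$\theta\wedge: a_*\Omega_X^{n-1}\rightarrow a_*\omega_X$$
is not surjective. Hence $\hat{T}=I^*\Pic^0(S)$ if and only if such forms $\theta$ span $I^*H^0(S,\Omega^1_S)$.
\end{Theorem}

For fibers of dimension two, a condition on the singularities of a minimal model is also sufficient.

\begin{Theorem}\label{surf}
Suppose that $F$ is a surface of general type with $p_g(F)>0$, and that $X$ has a model with terminal singularities whose canonical divisor is nef and Cartier. Then $\hat{T}=I^*\Pic^0(S)$.
\end{Theorem}

Jiang has shown what the equality $\hat{T}=\Pic^0(X)$ implies for pluricanonical maps (\cite{J} Theorem 1.4 and Sec.~4.1). His results give at once the following application.

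\begin{Corollary}
Let $X$ be of general type and satisfy the assumptions of Theorem \ref{main} (2) or (3), or of Theorem \ref{surf}. If $|lK_F|$ is birational for some $l\geq 2$, then so is $|(l+2)K_X+\alpha|$ for every $\alpha\in\Pic^0(X)$. If $|K_F|$ is birational, then so is $|3K_X+\alpha|$ for general $\alpha$.
\end{Corollary}

Let us compare Theorem \ref{main} with earlier work.

(1) Part (3) contains Theorem \ref{known} (3). It needs no good minimal model, and it asks for AS(2) only along some of the curves, in the situation of (2) along none. If $\dim F=0$, then $a$ is finite over the complement of a subset of codimension two in $Y$, so (2) contains the theorem of Chen and Hacon.

(2) Base points on the smooth fibers play no role. Over the general point of a divisor of critical values, it is enough that the forms with a critical zero also vanish at a free point. In the extreme case $Z=\emptyset$, part (1) says that $V^0(\omega_X)$ contains a translate of $I^*\Pic^0(S)$, as for $m\geq 2$.

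(3) The link between support loci and one-forms goes back to Green and Lazarsfeld \cite{GL}; see also \cite{EL} and \cite{DHL}. Our main tool, Proposition \ref{zeros}, refines the theorem of Popa and Schnell \cite{PS2} on zeros of one-forms, and its proof starts from their construction. That a divisor of critical values must exist in this kind of situation is due to Meng and Popa (\cite{MP}, \cite{Me}).

The hypotheses above cannot be dropped, and the bound cannot be improved.

\begin{Theorem}\label{sharp}
(1) For all $0\leq e<q$ there is a variety $X$ of general type with $q(X)=q$ and $Y=A$, and a model of it, such that $\dim Z=e$ and $\dim V^0(\omega_X)=q-e-1$.

(2) There is a threefold $X$ of general type with $q(X)=1$ and $V^0(\omega_X)$ finite, such that $F$ has maximal Albanese dimension and $|K_F|$ is base point free and birational. The canonical model of $X$ has only singularities of type $\frac12(1,1,1)$. The fibration $f$ is not birationally isotrivial, although $\deg f_*\omega_{X/A}=0$.

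(3) There is a fibration $h: X\rightarrow D$ onto a curve with $\deg h_*\omega_{X/D}=0$ which is not birationally isotrivial, and whose general fiber is a threefold of general type with canonical ring generated in degree one.
\end{Theorem}

Problem 1 of \cite{Zh} asks whether degree zero forces birational isotriviality when the fibers have maximal Albanese dimension, or canonical ring generated in degree one. By (2) and (3) the answer is no in both cases. Families of surfaces with birational canonical map and constant periods were found earlier by Bauer and Catanese \cite{BC}; in (2) such a family is realized as an Albanese map. We have no example as in (3) over an abelian variety, so we leave the following open.

\begin{Problem}
Let $X$ be of general type, and suppose that the canonical ring of $F$ is generated in degree one. Is $\hat{T}=\Pic^0(X)$?
\end{Problem}

\section{Preliminaries}

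In Sections 2--4 we assume that $p_g(F)>0$, that is, $a_*\omega_X\neq 0$.

\subsection{The decomposition of $a_*\omega_X$}\label{dec}

\begin{Theorem}[\cite{CJ}, \cite{PPS} Theorem A, \cite{LPS} Theorem B and Lemma 3.3]\label{cj}
There is a finite decomposition
$$a_*\omega_X\cong\bigoplus_i\alpha_i\otimes p_i^*\cF_i,$$
where $p_i: A\rightarrow A_i$ is a quotient with connected kernel $K_i$, $\alpha_i\in\Pic^0(A)$ is torsion, and $\cF_i$ is a non-zero M-regular sheaf on $A_i$. Moreover
\begin{enumerate}
\item[(i)] $H^0(A_i,\cF_i\otimes\beta)\neq 0$ for all $\beta\in\Pic^0(A_i)$, and $V^0(\omega_X)=\bigcup_i\alpha_i^{-1}\otimes\hat{A}_i$, where $\hat{A}_i=p_i^*\Pic^0(A_i)$;
\item[(ii)] the pull-back of $a_*\omega_X$ under multiplication by a sufficiently divisible integer is globally generated.
\end{enumerate}
\end{Theorem}

Put $W_i=p_i^*W_{A_i}$ and $\cW=\bigcup_iW_i\subset W_A$. By (i), $\hat{T}=\sum_i\hat{A}_i$, and $\theta\in\cW$ if and only if $\bar{\theta}$ is tangent to the translate through the origin of a component of $V^0(\omega_X)$. Since $a_*\omega_X$ is torsion free on $Y$, each summand has support $Y$. Therefore
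\begin{equation}\label{inv}
Y+K_i=Y\quad\text{for all }i.
\end{equation}

\subsection{The Iitaka fibration}\label{itk}
Let $\psi: A\rightarrow\Alb(S)$ be the surjection induced by $I$. A translate of $V^0(\omega_X)$ is contained in $V^0(\omega_X^2)$, so Theorem \ref{known} (1) gives $\hat{A}_i\subset I^*\Pic^0(S)$. Hence $\hat{T}\subset I^*\Pic^0(S)$, and the identity component of $\ker\psi$ lies in every $K_i$. By (\ref{inv}), this component stabilizes $Y$.

By the definition of the Iitaka fibration, for an ample line bundle $L$ on $\Alb(S)$ there is an $m>0$ with
\begin{equation}\label{sec}
H^0(X,\omega_X^m\otimes a^*\psi^*L^{-1})\neq 0.
\end{equation}

\subsection{Koszul complexes of one-forms}\label{kos}
Let $b: G\rightarrow B$ be a morphism from a smooth projective variety of dimension $d$ to an abelian variety of dimension $g$. Put $W=W_B$ and $R=\mathrm{Sym}\,W^*$. On $G\times W$ there is the complex
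$$\cK_G=[\cO_G\otimes R\rightarrow\Omega^1_G\otimes R\rightarrow\cdots\rightarrow\omega_G\otimes R],$$
placed in degrees $-d,\dots,0$, whose differential at $(x,\theta)$ is the wedge product with $b^*\theta(x)$. It is exact outside the set $\{(x,\theta)\mid b^*\theta(x)=0\}$. We denote the image of this set in $B\times W$ by $\Sigma_b$.

The complex is graded, the part of weight $k$ having the terms $\Omega_G^p\otimes R_{k-d+p}$. Its part of weight $0$ is $\omega_G$. So the sheaves
$$\cG^j=R^j(b\times\id)_*\cK_G$$
are graded $\cO_B\otimes R$-modules, and their parts of weight $0$ are $R^jb_*\omega_G$.

\begin{Theorem}[\cite{Sa}, \cite{PS1}]\label{hm}
With this notation:
\begin{enumerate}
\item[(i)] $R(b\times\id)_*\cK_G\cong\bigoplus_j\cG^j[-j]$ in the derived category of graded $\cO_B\otimes R$-modules;
\item[(ii)] $R\mathcal{H}om(\cG^0,\cO_{B\times W})\cong\cG'[-g]$ for a coherent sheaf $\cG'$ of dimension $g$;
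\item[(iii)] $H^i(B\times W,\cG'\otimes H)=0$ for $i>0$ and every ample line bundle $H$ on $B$.
\end{enumerate}
\end{Theorem}

Indeed, by \cite{PS1} Proposition 2.11 the complex in (i) is the associated graded of the direct image of the trivial Hodge module, and (i) is Saito's decomposition theorem. By Saito's duality theorem, $\cG^0$ is Cohen--Macaulay of dimension $g$, and $\cG'$ is the associated graded of the dual Hodge module, up to the automorphism $-1$ of $W$. Then (iii) is \cite{PS1} Lemma 2.5.

We also need that for $\theta\in H^0(G,\Omega_G^1)$ the spectral sequence
$$E_1^{p,q}=H^q(G,\Omega_G^p)\Rightarrow\mathbb{H}^{p+q}(G,(\Omega_G^\bullet,\theta\wedge))$$
degenerates at $E_2$ (\cite{GL} Sec.~3). In particular the natural map
\begin{equation}\label{gl}
H^0(G,\omega_G)/\theta\wedge H^0(G,\Omega_G^{d-1})\rightarrow\mathbb{H}^d(G,(\Omega_G^\bullet,\theta\wedge))
\end{equation}
is injective.

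\subsection{Base change and resolutions}\label{bc}
Two standard facts will be used.

(1) The higher direct images of a locally free sheaf under a projective morphism $G\rightarrow B$ commute with restriction to a general member of a very ample system on $B$. They also commute with restriction to the fiber of a morphism $B\rightarrow B'$ over a general point of the image of $G$ (\cite{LPS} Proposition 4.1).

(2) A normal variety has a resolution which is an isomorphism over the smooth locus and to which all local vector fields lift (\cite{GKK} Corollary 4.7). We call it an \emph{equivariant resolution}.

\section{The main theorem}

This section contains the proofs of Theorems \ref{exact} and \ref{main}.

\subsection{Proof of Theorem \ref{exact}}
We have to show that $\theta\notin\cW$ if and only if $\theta\wedge: a_*\Omega_X^{n-1}\rightarrow a_*\omega_X$ is surjective. The last assertion of the theorem then follows from $\hat{T}=\sum_i\hat{A}_i$.

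Surjectivity is not affected if we pull back $a$ by multiplication by an integer on $A$. So by Theorem \ref{cj} we may assume, at the cost of $a$ no longer being the Albanese map, that $a_*\omega_X=\bigoplus_ip_i^*\cF_i$ is globally generated. The $p_i$ are unchanged, and we still have $H^0(X,\omega_X\otimes a^*\beta)\neq 0$ for all $\beta\in\hat{A}_i$. We show that the following are equivalent:
\begin{itemize}
\item[(a)] $\theta\notin\cW$;
\item[(b)] $\bar{\theta}\cup: H^0(X,\omega_X)\rightarrow H^1(X,\omega_X)$ is injective;
\item[(c)] $\theta\wedge: H^0(X,\Omega_X^{n-1})\rightarrow H^0(X,\omega_X)$ is surjective;
\item[(d)] $\theta\wedge: a_*\Omega_X^{n-1}\rightarrow a_*\omega_X$ is surjective.
\end{itemize}

(a) $\Rightarrow$ (b). For each $i$ the class $\bar{\theta}|_{K_i}$ is non-zero. The composite
$$H^0(A,p_i^*\cF_i)\xrightarrow{\bar{\theta}\cup}H^1(A,p_i^*\cF_i)\rightarrow H^0(A_i,R^1p_{i*}p_i^*\cF_i)=H^0(A_i,\cF_i)\otimes H^1(\cO_{K_i})$$
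sends $s$ to $s\otimes\bar{\theta}|_{K_i}$, so it is injective. Since $H^1(A,a_*\omega_X)$ injects into $H^1(X,\omega_X)$, we get (b).

(b) $\Rightarrow$ (a). Suppose that $\theta\in W_i$. The line bundles $\beta_t=\exp(t\bar{\theta})$, with $t$ in a disc, lie in $\hat{A}_i$. So the family $\omega_X\otimes a^*\beta_t$ has a non-zero section. After dividing it by a power of $t$, its value $s$ at $t=0$ is non-zero. As $s$ deforms to first order, $\bar{\theta}\cup s=0$.

(b) $\Leftrightarrow$ (c). By Serre duality, (b) says that $\bar{\theta}\cup: H^{n-1}(X,\cO_X)\rightarrow H^n(X,\cO_X)$ is surjective. This map is the complex conjugate of the one in (c).

(c) $\Rightarrow$ (d). This holds because $a_*\omega_X$ is globally generated.

(d) $\Rightarrow$ (c). We use Sec.~\ref{kos} with $b=a$. Let $\mathcal{Q}$ be the cokernel of $a_*\Omega_X^{n-1}\otimes R\rightarrow a_*\omega_X\otimes R$, a graded coherent sheaf on $A\times W$. The projection of its support to $W$ is a closed cone, which by (d) does not contain $\theta$. So $\mathcal{Q}$ is annihilated by a homogeneous $P\in R$ with $P(\theta)\neq 0$. The natural map $a_*\omega_X\otimes R\rightarrow\cG^0$ factors through $\mathcal{Q}$ and is bijective in weight $0$. Hence $P$ annihilates the part of weight $0$ of $\cG^0$.

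By Theorem \ref{hm} (i) there is an isomorphism of graded $R$-modules
$$\mathbb{H}^0(X\times W,\cK_X)\cong\bigoplus_{j\leq 0}H^{-j}(A\times W,\cG^j).$$
The left side is $H^0(X,\omega_X)$ in weight $0$, and the summands with $j<0$ vanish in weight $0$. Therefore $Ps=0$ in $\mathbb{H}^0(X\times W,\cK_X)$ for every $s\in H^0(X,\omega_X)$. Restricting to $X\times\{\theta\}$, we find that $s$ is zero in $\mathbb{H}^n(X,(\Omega_X^\bullet,\theta\wedge))$. Now (c) follows from the injectivity of (\ref{gl}). \qed

\subsection{Zeros of one-forms outside the hidden locus}

\begin{Lemma}\label{vis}
Let $\mu: X\rightarrow X'$ be an equivariant resolution of a model with hidden locus $Z$. If $\theta\in W_A$ vanishes at a point $x\in X$ with $a(x)\notin Z$, then $\theta\in\cW$.
\end{Lemma}
\begin{proof}
Suppose first that $x$ is not critical. At a general point of $X$ the image of $da$ is the tangent space of $Y$, which contains $T_0K_i$ by (\ref{inv}). By continuity the image contains $T_0K_i$ wherever $da$ has rank $\dim Y$. So $\theta(T_0K_i)=0$, which means that $\theta\in W_i$.

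Suppose now that $x$ is critical. Since vector fields lift, $\Theta_{\mu(x)}\subset\Theta_x$. So $\mu(x)$ is a critical point of $X'$ at which $\theta$ vanishes. As $a(x)$ is not hidden, $\theta$ vanishes at a free point $x'\in X'$. Choose a local section $s$ of $a_*\omega_{X'}=a_*\omega_X$ which generates $\omega_{X'}$ at $x'$.

If $\theta\notin\cW$, then by Theorem \ref{exact} we can write $s=\theta\wedge\eta$ for a local section $\eta$ of $a_*\Omega_X^{n-1}$. On the smooth locus of a neighborhood of $x'$, the form $\eta$ is the contraction of $s$ with a unique vector field $\xi$, and $\theta(\xi)=1$. By normality $\xi$ extends to the whole neighborhood. So $\theta$ does not vanish at $x'$, a contradiction.
\end{proof}

It remains to produce enough forms with a zero outside $a^{-1}(Z)$. This is done by the next proposition, which will be proved in Sec.~\ref{pz}. Its case $Z=\emptyset$ is the main theorem of \cite{PS2}.

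\begin{Proposition}\label{zeros}
Let $b: G\rightarrow B$ be a morphism from a smooth projective variety to an abelian variety. Suppose that $H^0(G,\omega_G^m\otimes b^*L^{-1})\neq 0$ for some $m>0$ and some ample $L$. Let $Z\subsetneq b(G)$ be any closed subset. Then $W_B$ has a closed subset of dimension at least $\dim B-\dim Z-1$, consisting of forms $\theta$ such that $b^*\theta$ has a zero outside $b^{-1}(Z)$.
\end{Proposition}

\subsection{Proof of Theorem \ref{main} (1)}\label{p1}
The first inequality is the case $K=A$ of the second. We may assume that $X$ is an equivariant resolution of the given model.

Choose an abelian subvariety $B\subset K$ such that $\psi: B\rightarrow\psi(K)$ is an isogeny. Then $\dim B=\dim r_K(I^*\Pic^0(S))$, and $Y+B=Y+K$ by Sec.~\ref{itk}. Let $\pi: A\rightarrow A/B$ be the quotient map and $\bar{Y}=\pi(Y)$, so that
\begin{equation}\label{dim}
\dim B+\dim\bar{Y}=\dim(Y+K).
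\end{equation}
Take a general point $t\in\bar{Y}$ and a connected component $G$ of the fiber of $\pi\circ a$ over $t$. Identifying $\pi^{-1}(t)$ with $B$, we have the commutative diagram
\[\begin{CD}
G @>>> X @>>> \bar{Y}\\
@VbVV @VaVV @VVV\\
B @>>> A @>\pi>> A/B
\end{CD}\]
The variety $G$ is smooth, $\omega_G\cong\omega_X|_G$, and $\dim b(G)=\dim Y-\dim\bar{Y}$. Since $\psi|_B$ is finite, (\ref{sec}) shows that $b$ satisfies the hypothesis of Proposition \ref{zeros}. The set $Z_G=Z\cap b(G)$ is empty or has dimension at most $\dim Z-\dim\bar{Y}$. In particular $Z_G\neq b(G)$.

Suppose that $\theta\in W_B$ and that $b^*\theta$ vanishes at a point $x\in G$ with $b(x)\notin Z_G$. Extend $\theta$ to $\tilde{\theta}\in W_A$. The covector $a^*\tilde{\theta}(x)$ annihilates $T_xG=\ker d(\pi\circ a)_x$, so it equals $a^*\pi^*\theta'(x)$ for some $\theta'\in W_{A/B}$. Then $\tilde{\theta}-\pi^*\theta'$ vanishes at $x$ and restricts to $\theta$. By Lemma \ref{vis}, $\theta$ lies in the image of $\cW$ in $W_B$.

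The image of $W_i$ in $W_B$ has dimension $\dim p_i(B)\leq\dim p_i(K)=\dim r_K(\hat{A}_i)$. So Proposition \ref{zeros} gives
\begin{equation}\label{key}
\dim r_K(V^0(\omega_X))\geq\dim B-\dim Z_G-1.
\end{equation}
If $Z_G=\emptyset$, the right side is $\dim r_K(I^*\Pic^0(S))$. Otherwise it is at least $\dim(Y+K)-\dim Z-1$ by (\ref{dim}). \qed

\subsection{The fibration induced by $V^0(\omega_X)$}\label{flat}
Suppose that $\hat{T}\neq I^*\Pic^0(S)$. Let $K$ be the identity component of $\bigcap_iK_i$, so that $\hat{T}=\Pic^0(A/K)$. Then $\psi(K)\neq 0$, $Y+K=Y$, and $r_K(V^0(\omega_X))$ is finite.

Define $B\subset K$ and $b: G\rightarrow B$ as in Sec.~\ref{p1}, where now $X$ may be any smooth model. Then $g=\dim B>0$ and $b$ is surjective. Let $\Gamma\subset B$ be the intersection of $g-1$ general members of a very ample system $|H|$. By Bertini's theorem $G_\Gamma=b^{-1}(\Gamma)$ is smooth and irreducible. Let
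$$G_\Gamma\xrightarrow{f_C}C\xrightarrow{\nu}\Gamma$$
be the Stein factorization. By Sec.~\ref{bc} (1), applied to $\cO_X$, the curve $C$ is a connected component of $Y'\times_A\Gamma$ and $G_\Gamma=X_C$. So $C$ is admissible. The degree computation in the next lemma is taken from \cite{Zh} Sec.~3.4.

\begin{Lemma}\label{curve}
The map $\nu$ is \'etale, $\deg f_{C*}\omega_{X_C/C}=0$, and AS(2) fails along $C$.
\end{Lemma}
\begin{proof}
Since $B\subset K_i$ for all $i$, the restriction of $a_*\omega_X$ to $\pi^{-1}(t)$ is a direct sum of torsion line bundles. By Sec.~\ref{bc} (1), $b_*\omega_G$ is a direct summand of this restriction, and
$$(b_*\omega_G)|_\Gamma\cong\nu_*(f_{C*}\omega_{X_C/C}\otimes\omega_{C/\Gamma}).$$
So this bundle has degree zero, and the Riemann--Roch formula gives
$$0=\deg f_{C*}\omega_{X_C/C}+\frac{p_g(F)}{2}\deg\omega_{C/\Gamma}.$$
The first term is non-negative by \cite{Fu}, hence both terms vanish.

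It follows that $\omega_G|_{X_C}\cong\omega_{X_C/C}$. Restricting a section from (\ref{sec}) to $X_C$, we see that $f_{C*}\omega^m_{X_C/C}$ contains an ample line bundle. So this bundle does not become trivial on any \'etale cover $\tilde{C}$ of $C$. Thus $X_C\times_C\tilde{C}$ is not birational over $\tilde{C}$ to a product.
\end{proof}

\subsection{Proof of Theorem \ref{main} (2) and (3)}
Suppose that $\hat{T}\neq I^*\Pic^0(S)$, and take $K$ and $B$ as in Sec.~\ref{flat}. The left side of (\ref{key}) is zero. So for general $t\in\bar{Y}$ the set $Z\cap\pi^{-1}(t)$ contains a prime divisor of $\pi^{-1}(t)$. As $t$ is general, this divisor lies in a component $Z_1$ of $Z$ which dominates $\bar{Y}$ and has dimension $\dim\bar{Y}+\dim B-1=\dim Y-1$. This proves (2).

The curve $\Gamma$ meets every divisor of $\pi^{-1}(t)$, so it meets $Z_1$. By Lemma \ref{curve}, AS(2) fails along an admissible curve with image $\Gamma$. This proves (3). \qed

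\subsection{Proof of Proposition \ref{zeros}}\label{pz}
Put $g=\dim B$, $W=W_B$ and $c=\dim Z+1$, so that $0\leq c\leq\dim b(G)$. Fix a very ample line bundle $H$ on $B$, and let $\Lambda\subset B$ be the intersection of $c$ general members of $|H|$. Then $\Lambda\cap Z=\emptyset$. So it suffices to prove, after the reduction made in Step 1, that
\begin{equation}\label{goal}
\dim\pr_W\bigl(\Sigma_b\cap(\Lambda\times W)\bigr)\geq g-c.
\end{equation}
There are three steps, the first of which is the construction of \cite{PS2}.

\medskip
Step 1: We construct a section $u$ supported on $\Sigma_b$.

Let $[N]$ denote multiplication by $N$ on $B$. For large $N$ the bundle $[N]^*L\otimes H^{-m}$ is ample. Replace $G$ by a component of its pull-back under $[N]$, and $Z$ by its preimage in the new image. This changes neither $\dim Z$ nor the assertion. So we may assume that a power of $M=\omega_G\otimes b^*H^{-1}$ has a non-zero section.

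Extracting a root of it and resolving singularities, we get a generically finite surjection $\phi: G'\rightarrow G$ from a smooth projective variety, and a non-zero section $\sigma$ of $\phi^*M$. Let $\cG=\cG^0$ and $\cG'$ be the sheaves attached to $b\circ\phi$ in Sec.~\ref{kos}.

Pulling back forms and multiplying by $\sigma$ defines a morphism of graded complexes $M^{-1}\otimes\cK_G\rightarrow(\phi\times\id)_*\cK_{G'}$. It induces
$$\rho: R^0(b\times\id)_*(M^{-1}\otimes\cK_G)\rightarrow\cG.$$
In weight $0$ this is an injection $H\otimes b_*\cO_G\rightarrow(b\circ\phi)_*\omega_{G'}$. The constant section $1$ of $b_*\cO_G$ therefore gives a non-zero section
$$u\in H^0(B\times W,\cG\otimes H^{-1})$$
of weight $0$. The source of $\rho$ is supported on $\Sigma_b$, hence so is $u$.

\medskip
Step 2: The restriction of $u$ to $\Lambda\times W$ is not zero.

Put $\cG_\Lambda=\cG|_{\Lambda\times W}$ and $\cG'_\Lambda=\cG'|_{\Lambda\times W}$. The part of weight $0$ of $\cG$ is $(b\circ\phi)_*\omega_{G'}$, which is torsion free on $b(G)$. So $u$ has non-zero value in the fiber of this sheaf at every point of a dense open subset of $b(G)$. Since $c\leq\dim b(G)$, the general $\Lambda$ meets this open subset. Hence
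$$0\neq u|_{\Lambda}\in H^0(B\times W,\cG_\Lambda\otimes H^{-1}).$$
The $R$-module generated by $u|_\Lambda$ is supported on $\pr_W(\Sigma_b\cap(\Lambda\times W))$. Thus (\ref{goal}) follows from the last step.

\medskip
Step 3: Every non-zero $R$-submodule of $H^0(B\times W,\cG_\Lambda\otimes H^{-1})$ has dimension $g-c$.

The equations of $\Lambda$ are general members of a base point free system, so they form a regular sequence on $\cG$ and on $\cG'$. In particular $\dim\cG'_\Lambda\leq g-c$. The Koszul complex gives a left resolution of $\cG'_\Lambda\otimes H^{c+1}$ by direct sums of the sheaves $\cG'\otimes H^j$ with $1\leq j\leq c+1$. By Theorem \ref{hm} (iii), $\cG'_\Lambda\otimes H^{c+1}$ has no higher cohomology. Its sections form a finite $R$-module $P$ of dimension at most $g-c$.

By Theorem \ref{hm} (ii) and the self-duality of the Koszul complex,
$$\cG_\Lambda\otimes H^{-1}\cong R\mathcal{H}om(\cG'_\Lambda\otimes H^{c+1},\cO_{B\times W}[g])[c].$$
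The relative dualizing complex of $\pr_W$ is $\cO_{B\times W}[g]$. So Grothendieck duality yields
$$H^0(B\times W,\cG_\Lambda\otimes H^{-1})\cong\mathrm{Ext}^c_R(P,R).$$
The annihilator of $P$ has height at least $c$, so it contains a regular sequence $h_1,\dots,h_c$. Put $\bar{R}=R/(h_1,\dots,h_c)$. Then $\mathrm{Ext}^c_R(P,R)\cong\mathrm{Hom}_R(P,\bar{R})$ embeds in a finite direct sum of copies of $\bar{R}$. All associated primes of $\bar{R}$ have height $c$, and Step 3 follows. \qed

\section{Albanese fibers of dimension two}

Here we combine Lemma \ref{curve} with Miyaoka's inequality, in the way which is classical for Gorenstein minimal threefolds.

\begin{Theorem}[\cite{Mi} Theorem 1.1]\label{miy}
Let $G'$ be a normal projective variety of dimension $d$ which is smooth in codimension two, with $K_{G'}$ a nef $\mathbb{Q}$-Cartier divisor. Let $\mu: G\rightarrow G'$ be a resolution. Then for nef Cartier divisors $H_1,\dots,H_{d-2}$ on $G'$,
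$$(3c_2(G)-K_G^2)\cdot\mu^*H_1\cdots\mu^*H_{d-2}\geq 0.$$
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{surf}]
We may assume that $X$ is an equivariant resolution of the given minimal model $X'$. Suppose that $\hat{T}\neq I^*\Pic^0(S)$, and use the notation of Sec.~\ref{flat}. Then $G$ has dimension $g+2$, and it is a resolution $\mu: G\rightarrow G'$ of a component $G'$ of a general fiber of $X'\rightarrow\bar{Y}$. The variety $G'$ is terminal, $K_{G'}$ is nef and Cartier, and $\mu$ is an isomorphism outside a subset of $G'$ of dimension at most $g-1$. Put $N=\mu^*K_{G'}$, write $H$ also for $b^*H$, and set
$$\delta=\sum_{i=0}^2(-1)^ic_1(R^ib_*\omega_G)\cdot H^{g-1}.$$

Since $\nu$ is \'etale, Sec.~\ref{bc} (1) gives $\delta=\sum_i(-1)^i\deg R^if_{C*}\omega_{X_C/C}$. The degree is zero for $i=0$ by Lemma \ref{curve}. By \cite{Ko}, it is non-negative for $i=1$, and $R^2f_{C*}\omega_{X_C/C}\cong\cO_C$. Hence $\delta\leq 0$.

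On the other hand, $G'$ has rational singularities, so $Rb_*\cO_G(N)\cong Rb_*\omega_G$. The Todd class of $B$ is $1$. So for both $D=K_G$ and $D=N$ the Grothendieck--Riemann--Roch formula reads
$$\delta=\Bigl(\frac{1}{12}D(D-K_G)(2D-K_G)+\frac{1}{12}Dc_2(G)-\frac{1}{24}K_Gc_2(G)\Bigr)\cdot H^{g-1}.$$
The first term vanishes in both cases. For $D=N$ the reason is that $\mu$ maps the support of $N-K_G$ to a set of dimension at most $g-1$, while $N\cdot H^{g-1}$ is a product of $g$ divisors pulled back from $G'$. Adding the two formulas and applying Theorem \ref{miy}, we get
$$72\,\delta=3c_2(G)\cdot N\cdot H^{g-1}\geq K_G^2\cdot N\cdot H^{g-1}=N^3\cdot H^{g-1}.$$
By (\ref{sec}), $mN-b^*L$ is linearly equivalent to an effective divisor for some $m>0$ and some ample $L$ on $B$. As $N$ and $H$ are nef and $F$ is of general type,
$$mN^3\cdot H^{g-1}\geq N^2\cdot b^*L\cdot H^{g-1}>0.$$
So $\delta>0$, a contradiction.
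\end{proof}

\section{Examples}

In this section we prove Theorem \ref{sharp}, beginning with part (2).

\subsection{A threefold with finite $V^0(\omega_X)$}\label{e1}
We take a free quotient of a twisted form of the threefold of Ein and Lazarsfeld \cite{EL}. For the standard formulas on abelian covers see \cite{Pa}. Choose
\begin{itemize}
\item an elliptic curve $E$ and a point $\epsilon\in E$ of order two;
\item a line bundle $M$ of degree $3$ on $E$ and a reduced divisor $\Delta\in|M^2|$;
\item a reduced divisor $\Delta'=\{0,\epsilon,\pm z_1,\pm z_2\}$ and a line bundle $N$ with $N^2\cong\cO_E(\Delta')$.
\end{itemize}
The points of $\Delta'$ add up to $\epsilon$. So $\eta=(-1)^*N\otimes N^{-1}$ has order exactly two.

On $E^3$, with coordinates $(t,x,y)$, consider the involution $\gamma(t,x,y)=(t+\epsilon,-x,-y)$ and the maps $\lambda_1=t+x$, $\lambda_2=\lambda_1\circ\gamma$, $\lambda_3=y$ to $E$. Put $D_1=\lambda_1^*\Delta$, $D_2=\lambda_2^*\Delta$, $D_3=\lambda_3^*\Delta'$ and
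$$L_1=\lambda_1^*M\otimes\lambda_3^*N,\quad L_2=\lambda_2^*M\otimes\lambda_3^*(N\otimes\eta),\quad L_3=\lambda_1^*M\otimes\lambda_2^*M\otimes\lambda_3^*\eta.$$
Let $X_1\rightarrow E^3$ be the double cover defined by $L_1^2\cong\cO(D_1+D_3)$. Its pull-back $X_2$ under $\gamma$ is defined by $L_2^2\cong\cO(D_2+D_3)$. The normalization $\pi:\tilde{X}\rightarrow E^3$ of $X_1\times_{E^3}X_2$ is a bidouble cover with
$$\pi_*\cO_{\tilde{X}}=\cO\oplus L_1^{-1}\oplus L_2^{-1}\oplus L_3^{-1},\qquad\pi_*\omega_{\tilde{X}}=\cO\oplus L_1\oplus L_2\oplus L_3.$$
It is smooth except for points of type $\frac12(1,1,1)$ over $D_1\cap D_2\cap D_3$, and $2K_{\tilde{X}}\sim\pi^*(D_1+D_2+D_3)$ is ample. Exchanging $X_1$ and $X_2$ lifts $\gamma$ to an involution of $\tilde{X}$, which has no fixed points. Let $X$ be the blow-up of the quotient at its singular points. It is a smooth threefold of general type.

We have $H^1(L_i^{-1})=0$ for each $i$. So the one-forms on $\tilde{X}$ are spanned by $dt,dx,dy$, and the invariant ones by $dt$. Hence $q(X)=1$, and the fibration $f: X\rightarrow A=E/\langle\epsilon\rangle$ induced by $t$ is the Albanese map.

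For $i=1,2$ the map $(t,\lambda_i,\lambda_3)$ is an automorphism of the variety $E^3$, so $t_*L_i$ is a trivial bundle. Also $t_*L_3=0$, because $\eta$ is not trivial. Thus $f_*\omega_X$ becomes trivial on $E$. It follows that $\deg f_*\omega_{X/A}=0$ and that $V^0(\omega_X)$ is finite.

The general fiber $F_t$ is a smooth bidouble cover $\pi: F_t\rightarrow E^2$ with ample canonical bundle. The restrictions of $L_i^{-1}$ to $E^2$ have no $H^1$, and their twists by $\Pic^0(E^2)$ have no sections. So $q(F_t)=2$ and $\pi^*$ is injective on $\Pic^0(E^2)$; that is, $\pi$ is the Albanese map of $F_t$. Let $R_i$ be the reduced preimage of $D_i$ in $F_t$. The system $|K_{F_t}|$ contains
$$R_1+R_2+R_3,\qquad R_2+\pi^*|L_1|,\qquad R_1+\pi^*|L_2|.$$
On $E^2$ the bundles $L_1,L_2$ are very ample, and $R_1\cap R_2=\emptyset$. So $|K_{F_t}|$ is base point free. The ratios of the corresponding sections generate $\mathbb{C}(E^2)$ together with the two square roots defining the cover. So $|K_{F_t}|$ is birational.

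Finally, the branch divisor of $F_t\rightarrow E^2$ is $(\Xi_t\times E)\cup(E\times\Delta')$, where $\Xi_t=(\Delta-t)\cup(t+\epsilon-\Delta)$. If $f$ were birationally isotrivial, uncountably many $F_t$ would be isomorphic. The group $E^2$ has countably many automorphisms, so uncountably many $\Xi_t$ would be translates of one another. They would then have the same finite set of differences. This is impossible, since the set of differences of $\Xi_t$ contains $2t+\epsilon-2z$ for $z\in\Delta$. This proves Theorem \ref{sharp} (2).

\subsection{The bound is optimal}
Put $k=q-e-1$. We construct $X$ of general type with $Y=A$, $q(X)=q$ and $\dim V^0(\omega_X)=k$, and a model with $\dim Z\leq e$. Theorem \ref{main} (1) then forces $\dim Z=e$. For $k=0$ we take the $q$-th power of the threefold of Sec.~\ref{e1}.

Let $1\leq k<q$. The characters $\chi_J$ of $\Pi=(\mathbb{Z}/2)^q$ are indexed by the subsets $J\subset\{1,\dots,q\}$. Let $\Pi$ act diagonally on $\mathbb{C}^r$, with two coordinates of character $\chi_J$ for each $J$ with $|J|\leq k$, and one more invariant coordinate. Then $r\geq 7$ is odd.

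Let $F\subset\mathbb{P}^{r-1}$ be the intersection of $(r+1)/2$ general diagonal quadrics. It is smooth of dimension at least two, $q(F)=0$, $\omega_F\cong\cO_F(1)$, and $\Pi$ acts faithfully on it. The quadrics are invariant and the representation $\mathbb{C}^r$ has trivial determinant. So the characters in $H^0(F,\omega_F)$ are exactly the $\chi_J$ with $|J|\leq k$.

Let $C\rightarrow E$ be a ramified double cover of an elliptic curve. The direct image of $\omega_C$ is $\cO_E\oplus L$ with $L$ ample. The summand $L$ generates $\omega_C$ everywhere, and $\cO_E$ generates it away from the ramification points. Put
$$X'=(F\times C^q)/\Pi,$$
where the $j$-th generator of $\Pi$ acts on the $j$-th factor $C$ by the covering involution. Every non-trivial element is an involution whose fixed locus has codimension at least two. So $X'$ has canonical singularities by the Reid--Tai criterion, and $K_{X'}$ is ample. The map $a: X'\rightarrow E^q$ has connected fibers and $q(X')=q$, so it is the Albanese map. We have
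$$a_*\omega_{X'}\cong\bigoplus_{|J|\leq k}H^0(F,\omega_F)_{\chi_J}\otimes\bigotimes_{j\in J}\pr_j^*L.$$
Hence $\dim V^0(\omega_X)=k$ for a resolution $X$ of $X'$.

Let $y=(y_1,\dots,y_q)\in E^q$, and let $J$ be the set of those $j$ for which $y_j$ is a branch point. Suppose that $|J|\leq k$. For $j\notin J$ the vector field $\partial/\partial y_j$ lifts to a neighborhood of $a^{-1}(y)$. So a form which vanishes somewhere on $a^{-1}(y)$ is a combination of the $dy_j$ with $j\in J$. At a general point of $a^{-1}(y)$ the quotient map is \'etale, so all these combinations vanish there. Such a point is free, because the summand indexed by $J$ generates $\omega_{X'}$ at it. Thus $y$ is not hidden, and $\dim Z\leq q-k-1=e$. This proves Theorem \ref{sharp} (1).

\subsection{Fibers with canonical ring generated in degree one}
Let $\ell_1,\dots,\ell_4$ be linear forms on $\mathbb{P}^1$ vanishing at $0,1,\infty,t$. Consider the threefold
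$$F_t=\Bigl\{\sum_{i=1}^4w_i^5\prod_{j\neq i}\ell_j(x)=0\Bigr\}\subset\mathbb{P}^1\times\mathbb{P}^3$$
of bidegree $(3,5)$. It is smooth where $\prod_j\ell_j\neq 0$. Near $\ell_1=0$ its equation is $w_1^5+\ell_1v=0$, where $v=\sum_{i>1}w_i^5/\ell_i$. Along $w_1=\ell_1=v=0$ these three functions are part of a coordinate system, and the same holds for the other indices. So $F_t$ has only transversal $A_4$ singularities, which are canonical, and $\omega_{F_t}\cong\cO_{F_t}(1,1)$.

For every $m$ we have $H^1(\mathbb{P}^1\times\mathbb{P}^3,\cO(m-3,m-5))=0$. So the canonical ring of $F_t$ is a quotient of $\bigoplus_mH^0(\mathbb{P}^1\times\mathbb{P}^3,\cO(m,m))$, and it is generated in degree one.

The non-reduced fibers of $F_t\rightarrow\mathbb{P}^1$ lie exactly over $0,1,\infty,t$. A normal projective variety has only countably many fibrations onto $\mathbb{P}^1$, up to automorphisms of $\mathbb{P}^1$. So each $F_t$ is isomorphic to at most countably many others. As the $F_t$ are canonical models, the family is not birationally isotrivial.

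To compute the direct image we use flat summands of rank two in the Hodge bundle of a family of curves, an idea of Catanese and Dettweiler \cite{CD}. Let $C_t\subset\mathbb{P}^3$ be the curve
$$(y_1^5:\cdots:y_4^5)=(\ell_1(x):\cdots:\ell_4(x)).$$
It is a smooth intersection of two diagonal quintics, and a Galois cover of $\mathbb{P}^1$ with group $\Pi=\mu_5^4/\mu_5$. Let $Q\subset\mathbb{P}^3$ be the surface $\sum_iz_i^5=0$. The substitution $w_i=y_iz_i$ identifies $F_t$ birationally with $(C_t\times Q)/\Pi$, where $\zeta$ acts as $(\zeta,\zeta^{-1})$.

For the standard action of $\Pi$, the space $H^0(Q,\omega_Q)$ is the sum of the four characters $\chi_i(\zeta)=\zeta_i\cdot\zeta_1\zeta_2\zeta_3\zeta_4$. Under $\omega_{C_t}\cong\cO_{C_t}(6)$, the $\chi_i$-part of $H^0(C_t,\omega_{C_t})$ is spanned by the monomials $y_iy_j^5$, so it has dimension two. The $\chi_i$-part of $H^1(C_t,\mathbb{C})$ is the first cohomology of a rank one local system on $\mathbb{P}^1$ minus four points, with non-trivial monodromy at each of them. So it also has dimension two, and
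\begin{equation}\label{pure}
H^1(C_t,\mathbb{C})_{\chi_i}=H^0(C_t,\omega_{C_t})_{\chi_i}.
\end{equation}

Choose a smooth projective curve $D$, finite over the $t$-line, over which the curves $C_t$ have a stable model $\varphi:\mathcal{C}\rightarrow D$. The action of $\Pi$ extends to $\mathcal{C}$. Let $h: X\rightarrow D$ be a resolution of $(\mathcal{C}\times Q)/\Pi$. This quotient has rational singularities, so
$$h_*\omega_{X/D}\cong\bigoplus_{i=1}^4(\varphi_*\omega_{\mathcal{C}/D})_{\chi_i}.$$
The sheaf $\varphi_*\omega_{\mathcal{C}/D}$ is the Hodge subbundle of Deligne's canonical extension of the local system with fibers $H^1(C_t,\mathbb{C})$. By (\ref{pure}), each summand above is the whole $\chi_i$-part of this extension. It therefore has a logarithmic connection with nilpotent residues, and its degree is zero. This proves Theorem \ref{sharp} (3).

\end{document}
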